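\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\res}{res}
\newcommand{\mk}{\mathsf k}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gob}{\mathfrak b}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gom}{\mathfrak m}
\newcommand{\gop}{\mathfrak p}
\newcommand{\gou}{\mathfrak u}
\newcommand{\wb}{\widehat{\mathfrak b}}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wB}{\widehat B}
\newcommand{\wG}{\widehat G}
\newcommand{\wW}{\widehat W}
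\newcommand{\wPhi}{\widehat\Phi}
\newcommand{\wR}{\widehat R}
\newcommand{\wS}{\widehat S}
\newcommand{\Wab}{\widehat W_{\mathrm{ab}}}
\newcommand{\calO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ol}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[The Bruhat order on abelian ideals via residues]{The Bruhat order on abelian ideals\\ via residues of Iwahori subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a Borel subgroup of a quasi simple group, in a characteristic which is not very bad, and let $\goa$ be an abelian $B$-submodule of the Lie algebra of its unipotent radical. We give a short proof of the theorem of Gandini, Maffei, M\"oseneder Frajria and Papi which expresses the dimensions and the closure relations of the $B$-orbits in $\goa$ through involutions in the affine Weyl group. The same argument proves uniformly a stronger statement which they obtained case by case.
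\end{abstract}

\maketitle

\section{Introduction}

Let $\mk$ be an algebraically closed field, and let $T\subset B\subset G$ be a maximal torus and a Borel subgroup of a quasi simple group over $\mk$. We assume that the characteristic is \emph{not very bad}: it is not $2$ if there are two root lengths, and it is not $3$ in type $G_2$. Write $\gou\subset\gob\subset\gog$ for the Lie algebras of the unipotent radical of $B$, of $B$ and of $G$, and $\Phi^+\subset\Phi$ for the positive roots and the roots.

A $B$-stable abelian subalgebra $\goa\subset\gou$ is determined by its set of weights $\Psi(\goa)\subset\Phi^+$. In characteristic zero, Panyushev \cite{Pa} classified the $B$-orbits in $\goa$ by the subsets of $\Psi(\goa)$ consisting of pairwise orthogonal roots. For abelian nilradicals he conjectured a description of the orbit closures, which was established by Gandini and Maffei \cite{GM}. The case of an arbitrary $\goa$, in the present generality on $\mk$, was settled by Gandini, Maffei, M\"oseneder Frajria and Papi \cite{GMMP}. Our purpose is to give a simpler proof of their theorem.

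To state it, let $\wPhi=\Phi+\mathbb Z\delta$ be the set of real affine roots, with positive system $\Phi^+\cup(\Phi+\mathbb Z_{>0}\delta)$. Let $\wW$ be the affine Weyl group, with length $\ell$ and Bruhat order $\leq$. Choose root vectors $e_\gamma\in\gog$ for $\gamma \in \Phi$, and put $e_{\gamma+n\delta}=z^ne_\gamma\in\gog((z))$. A set $S\subset\wPhi$ is \emph{orthogonal} if its elements are pairwise orthogonal, and then we write
\[
e_S=\sum_{\beta\in S}e_\beta,\qquad \sigma_S=\prod_{\beta\in S}s_\beta,\qquad \wS=S-\delta .
\]

\begin{theorem*}[\cite{GMMP}; see Theorems \ref{thm:orbits} and \ref{thm:main}]
Every $B$-orbit in $\goa$ contains $e_S$ for exactly one orthogonal set $S\subset\Psi(\goa)$. If $R,S\subset\Psi(\goa)$ are orthogonal, then
\[
e_R\in\ol{Be_S}\iff\sigma_{\wR}\leq\sigma_{\wS},
\qquad\text{and}\qquad
\dim Be_S=\frac{\ell(\sigma_{\wS})+\card(S)}2 .
\]
\end{theorem*}

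The hard part is to deduce the inclusion from the inequality. In \cite{GMMP} this is done by a double induction which must remain among the orbits in the quotients of $\goa$. For this reason descents are divided into four kinds (real or complex, finite or affine), and one has to prove that none of them leads out of $\goa$. We know of no other proof. The extension to nilpotent elements of height $2$ in \cite{GMP} takes the theorem as the base of its induction.

We let the induction leave $\goa$, and come back at the end by counting dimensions. Let $\wB$ be the Iwahori subgroup and $\wb\subset\gog((z))$ its Lie algebra. For $x\in\wW$ consider
\[
Y_x=\ol{\wB x\wb+\wb}\ \subset\ \gog((z)).
\]
Let $*$ denote the Demazure product. The proof has three steps.
\begin{enumerate}[\indent a)]
\item If $x\wb$ has at most simple poles, the residues of the elements of $Y_x$ lie in an irreducible $B$-stable variety $V_x\subset\gog$ of dimension at most $\ell(x)$.
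\item If $\sigma_{\wR}\leq x*x^{-1}$, then $z^{-1}e_R\in Y_x$.
\item We have $\sigma_{\wS}=x*x^{-1}$ for some $x$ as in a) with $\ell(x)\leq\dim Be_S$.
\end{enumerate}
For the element $x$ of c), the variety $V_x$ contains $e_R$ whenever $\sigma_{\wR}\leq\sigma_{\wS}$. In particular it contains $Be_S$, so it equals $\ol{Be_S}$ for dimension reasons, and we are done.

This removes the analysis of finite and affine descents \cite[Propositions 4.8, 4.11 and 4.14]{GMMP}. We also need neither the comparison of the Bruhat and the weak order on minuscule elements, nor Panyushev's theorem on normalizers, nor the injectivity of $S\mapsto\sigma_{\wS}$ \cite[Proposition 3.3, Theorem 3.2, Proposition 4.3]{GMMP}, nor the bound of Panyushev and R\"ohrle \cite{PR} on the height of the elements of $\goa$. We still obtain the relative version of the theorem \cite[Theorem 6.3]{GMMP}. We obtain as well its two strengthenings \cite[Theorems 6.4 and 6.5]{GMMP}, for which only a case by case verification is reported there.

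No result of \cite{GMMP} is assumed, but we take two arguments from that paper and write them out again. One is the induction which classifies the orbits and computes their dimensions, together with the easy implication of the theorem \cite[Section 5]{GMMP}; step c) is a small addition to it. The other is a computation with binary quadratic forms \cite[Proposition 6.1]{GMMP}. Induction on the descents of an involution goes back to Richardson and Springer \cite{RS}, and the shortest solutions of $x*x^{-1}=\sigma$ are, up to inversion, the atoms of \cite{HMP}. The varieties $V_x$ are modelled on the varieties $\ol{B(\gou\cap w\gou)}$ arising from Steinberg's work \cite{St2}. Working modulo $\wb$ was suggested by Ignatyev's results \cite{Ig} on coadjoint orbits attached to involutions in the symmetric group.

Section \ref{sec:prelim} collects the standard facts that we use. Steps a), b) and c) are carried out in Sections \ref{sec:residues}, \ref{sec:involutions} and \ref{sec:orbits}, and they are combined in Section \ref{sec:bruhat}.

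\section{Notation and preliminaries}\label{sec:prelim}

A central isogeny changes neither $\gou$ nor the $B$-orbits in it, so we take $G$ simply connected. Adjoint actions are written as left multiplications. By a root we mean an element of $\wPhi$. The invariant scalar product is extended so that $\delta$ spans its kernel. An orthogonal set $S\subset\wPhi$ is linearly independent modulo $\delta$, whence
\begin{equation}\label{eq:torus}
Te_S=\sum_{\beta\in S}\mk^*e_\beta .
\end{equation}

For $\gamma\in\Phi$, let $u_\gamma$ be the parametrization of the root subgroup with derivative $e_\gamma$. If $\beta\in\Phi\setminus\{-\gamma\}$, then
\begin{equation}\label{eq:chevalley}
u_\gamma(t)e_\beta=e_\beta+\sum_{j\geq1,\ \beta+j\gamma\in\Phi}c_jt^je_{\beta+j\gamma}
\end{equation}
with $c_j\in\mk$. The sum is empty unless $\beta+\gamma\in\Phi$, and in that case $c_1\neq0$ because the characteristic is not very bad \cite[\S\S1--3]{St1}.

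\subsection{The loop group}
Put $\wG=G(\mk((z)))$, $\wg=\gog((z))$ and $\wb=\gob+z\gog[[z]]$, and let $\wB=\{g\in G(\mk[[z]]) : g(0)\in B\}$. Set $u_{\gamma+n\delta}(t)=u_\gamma(z^nt)$. For $\gamma\in\wPhi$ let $\gog_\gamma=\mk e_\gamma$ and $U_\gamma=u_\gamma(\mk)$. The group $G_\gamma$ generated by $U_{\pm\gamma}$ is the image of a homomorphism $\SL_2(\mk)\to\wG$, and it contains a representative of $s_\gamma$. We represent the elements of $\wW$ by products of these. For $x\in\wW$, the subspace $x\wb$ contains $\gog_\gamma$ exactly when $x^{-1}(\gamma)>0$, and then it is stable under $U_\gamma$.

If $\alpha$ is a simple root of $\wPhi$, then $P_\alpha=\wB G_\alpha$ is a group, and it stabilizes $\gop_\alpha=\wb+\gog_{-\alpha}$. The affine flag variety $\wG/\wB$ is the disjoint union of the cells $\wB x\wB/\wB$ with $x \in \wW$, and the cell of $x$ meets the closure of the cell of $y$ if and only if $x\leq y$. See \cite{IM,Fa}.

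We call a subset of $\wg$ \emph{closed} if its intersection with each $z^{-N}\gog[[z]]$ is the zero set of a family of polynomials in the coefficients. Translations and the elements of $\wG$ act continuously, and the orbit maps $\SL_2(\mk)\to\wg$ of the groups $G_\gamma$ are continuous. So is the map $\res\colon\wg\to\gog$ which takes the coefficient of $z^{-1}$.

\subsection{The Demazure product}
This is the associative product $*$ on $\wW$ such that $s*x=\max(x,sx)$ and $x*s=\max(x,xs)$ for every simple reflection $s$. It satisfies
\begin{equation}\label{eq:demazure}
\{v\in\wW : v\leq x*y\}=\{x'y' : x'\leq x,\ y'\leq y\},
\end{equation}
see \cite[Section 3]{KM}. Hence it is order preserving in each variable, and $(x*y)^{-1}=y^{-1}*x^{-1}$.

\begin{lemma}[{\cite{RS}}]\label{lem:coset}
Let $\sigma\in\wW$ satisfy $\sigma^2=1$, let $\alpha$ be a simple root and let $s=s_\alpha$. Put $s\circ\sigma=s\sigma$ if $\sigma(\alpha)=\pm\alpha$, and $s\circ\sigma=s\sigma s$ otherwise. The lengths of $\sigma$ and $s\circ\sigma$ differ by $1$ in the first case and by $2$ in the second. Moreover:
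\begin{enumerate}[\indent i)]
\item if $\sigma(\alpha)>0$, then $\sigma$ is the least element of $\langle s\rangle\sigma\langle s\rangle$, and $s*\sigma*s=s\circ\sigma$;
\item if $\sigma(\alpha)<0$, then $s\circ\sigma$ is the least element of $\langle s\rangle\sigma\langle s\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $xs>x$ if and only if $x(\alpha)>0$. If $\sigma(\alpha)=\pm\alpha$, then $s$ commutes with $\sigma$ and the double coset is $\{\sigma,\sigma s\}$. Otherwise $\sigma(\alpha)$ and $s\sigma(\alpha)$ have the same sign, so $\sigma s$ and its inverse $s\sigma$ lie strictly between $\sigma$ and $s\sigma s$. The claims follow.
\end{proof}

\subsection{Minuscule elements}
By \eqref{eq:chevalley}, the sets $\Psi(\goa)$ are the subsets $\Psi\subset\Phi^+$ with $(\Psi+\Phi^+)\cap\Phi\subset\Psi$ and $(\Psi+\Psi)\cap\Phi=\varnothing$. By a theorem of Peterson \cite{Ko,CP}, these are exactly the subsets $\Psi\subset\Phi^+$ such that
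\begin{equation}\label{eq:peterson}
\Psi-\delta=\{\gamma\in\wPhi : \gamma<0,\ w(\gamma)>0\}
\end{equation}
for some, necessarily unique, $w\in\wW$. Such elements $w$ are called \emph{minuscule}, and they form a set $\Wab$. We write $\Psi(w)$ for $\Psi$ and $\goa_w$ for the corresponding subalgebra. By \eqref{eq:peterson}, $\ell(w)=\dim\goa_w$ and $w$ maps $\Phi^+$ to positive roots. Since the inclusion of inversion sets is the weak order \cite[Proposition 3.1.3]{BB}, for $v,w\in\Wab$ we have
\begin{equation}\label{eq:weak}
\goa_v\subset\goa_w\quad\Longrightarrow\quad v\leq w\ \text{ and }\ \ell(vw^{-1})=\ell(w)-\ell(v).
\end{equation}

The second part of the next lemma is due to Panyushev \cite[Lemma 1.2]{Pa}.

\begin{lemma}\label{lem:roots}
Let $w\in\Wab$ and $\beta,\beta'\in\Psi(w)$.
\begin{enumerate}[\indent i)]
\item We have $(\beta,\beta')\geq0$. If $(\beta,\beta')=0$, then $\beta\pm\beta'\notin\Phi$.
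\item If $(\beta,\beta')=0$ and $\gamma\in\Phi^+$, then $\beta+\gamma$ and $\beta'+\gamma$ are not both roots.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The inequality holds because $\beta+\beta'\notin\Phi\cup\{0\}$. In the orthogonal case, $\beta-\beta'=s_{\beta'}(\beta+\beta')$ is not a root either.

ii) If both are roots, they lie in $\Psi(w)$. By i) we get $(\gamma,\beta')=(\beta+\gamma,\beta')\geq0$, and likewise $(\gamma,\beta)\geq0$. Then $(\beta+\gamma,\beta'+\gamma)>0$, so $\beta-\beta'$ is a root, against i).
\end{proof}

\section{Iwahori subalgebras and their residues}\label{sec:residues}

For $x\in\wW$ define
\[
Y_x=\ol{\wB x\wb+\wb},\qquad
\gom_x=\res(x\wb)=\bigoplus_{\mu\in\Phi,\ x^{-1}(\delta-\mu)<0}\gog_\mu,\qquad
V_x=\ol{B\gom_x}.
\]
Thus $V_x$ is an irreducible $B$-stable closed subvariety of $\gog$.

\begin{lemma}\label{lem:Y}
If $\alpha$ is a simple root and $x\in\wW$, then $Y_{s_\alpha*x}=\ol{P_\alpha Y_x+\gop_\alpha}$. Consequently $x\leq y$ implies $Y_x\subset Y_y$.
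\end{lemma}

\begin{proof}
The set $Z=\ol{P_\alpha(x\wb+\gop_\alpha)}$ contains $Y_x$, and it is stable under $P_\alpha$ and under translation by $\gop_\alpha$. Hence $Z=\ol{P_\alpha Y_x+\gop_\alpha}$. Neither $Z$ nor $s_\alpha*x$ changes when $x$ is replaced by $s_\alpha x$. So we may assume that $s_\alpha x<x$, and we must show that $Z\subset Y_x$.

Since $x^{-1}(-\alpha)>0$, the space $x\wb$ contains $\gog_{-\alpha}$ and is stable under $U_{-\alpha}$. Therefore $E=x\wb+\wb$ equals $x\wb+\gop_\alpha$ and is stable under $U_{-\alpha}$. For $\xi\in E$, the closed set $\{g\in\SL_2(\mk) : g\xi\in Y_x\}$, where $\SL_2(\mk)$ acts through $G_\alpha$, contains the preimage of $\wB U_{-\alpha}$, which is dense. Thus $G_\alpha E\subset Y_x$, and $Z=\ol{\wB G_\alpha E}\subset Y_x$.

By the formula just proved, $Y_x\subset Y_{s_\alpha*x}$, and $Y_x\subset Y_y$ implies $Y_{s_\alpha*x}\subset Y_{s_\alpha*y}$. The last claim now follows from the subword property.
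\end{proof}

\begin{proposition}\label{prop:residue}
Let $w\in\Wab$ and $x\leq w^{-1}$. Then $\res(Y_x)\subset V_x\subset\goa_w$ and $\dim V_x\leq\ell(x)$.
\end{proposition}

\begin{proof}
The subspace $M=z^{-1}\goa_w+\gog[[z]]$ is closed and $\wB$-stable, and it contains $w^{-1}\wb+\wb$ by \eqref{eq:peterson}. Hence $x\wb\subset Y_x\subset Y_{w^{-1}}\subset M$. For $g\in\wB$ and $\xi\in M$ we have $\res(g\xi)=g(0)\res(\xi)$. So $\res(\wB x\wb+\wb)=B\gom_x\subset\goa_w$, and the inclusions follow by continuity.

Let $\gamma_1,\dots,\gamma_r$ be the elements of $\Phi^+$ which $x^{-1}$ makes negative. The torus $T$ and the groups $U_\gamma$ for the remaining $\gamma\in\Phi^+$ stabilize $x\wb$, hence $\gom_x$. As $B$ is the product of its root subgroups, in any order, and of $T$, we get $B\gom_x=U_{\gamma_1}\cdots U_{\gamma_r}\gom_x$. Thus $\dim V_x\leq r+\dim\gom_x$. The right hand side counts the roots in $\Phi^+\sqcup(\delta-\Phi)$ which $x^{-1}$ makes negative, so it is at most $\ell(x)$.
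\end{proof}

\begin{remark}\label{rem:weak}
If $v\in\Wab$, then $\gom_{v^{-1}}=\goa_v$. So Proposition \ref{prop:residue} and \eqref{eq:weak} show that, for $v,w\in\Wab$, the conditions $v\leq w$ and $\goa_v\subset\goa_w$ are equivalent. This recovers \cite[Proposition 3.3]{GMMP}. We need it only to match our statements with those of \cite{GMMP}.
\end{remark}

\section{Tight sets of roots and their involutions}\label{sec:involutions}

The following is the only property of the sets $\wS$ which we carry through the induction.

\begin{definition}
An orthogonal set $R$ of negative roots is \emph{tight} if $\sum_{\beta\in R}|a_\beta|=1$ whenever a real linear combination $\sum_{\beta\in R}a_\beta\beta$ is a root.
\end{definition}

If $\gamma=\sum a_\beta\beta$ is a root, then $2a_\beta=\langle\gamma,\beta^\vee\rangle$ is an integer. So a root in the span of a tight set $R$ either lies in $\pm R$, or equals $\frac12(\pm\beta\pm\beta')$ for distinct $\beta,\beta'\in R$. The next lemma is therefore a restatement of \cite[Proposition 4.1]{GMMP}, where it is deduced from \cite{PR}. It has a direct proof.

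\begin{lemma}\label{lem:tight}
If $w\in\Wab$ and $S\subset\Psi(w)$ is orthogonal, then $\wS$ is tight.
\end{lemma}

\begin{proof}
Let $\gamma=\sum_{\beta\in\wS}a_\beta\beta$ be a root. The reflection $s_\beta$ changes the sign of $a_\beta$ alone, so we may assume that all $a_\beta\geq0$. Then $\gamma<0$ and $w(\gamma)>0$, so $\gamma\in\Psi(w)-\delta$ by \eqref{eq:peterson}. Comparing the coefficients of $\delta$ gives $\sum a_\beta=1$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $R$ be tight, let $\alpha$ be a simple root and let $s=s_\alpha$. There is a tight set $R'$ such that $\sigma_{R'}$ is the least element of $\langle s\rangle\sigma_R\langle s\rangle$ and $e_R\in P_\alpha e_{R'}+\gop_\alpha$.
\end{lemma}

\begin{proof}
The least element is given by Lemma \ref{lem:coset}. If $\sigma_R(\alpha)>0$, take $R'=R$. If $-\alpha\in R$, take $R'=R\setminus\{-\alpha\}$. If $\sigma_R(\alpha)$ is negative and different from $-\alpha$, then $-\alpha\notin R$, so $R'=s(R)$ consists of negative roots. It is tight, $\sigma_{R'}=s\sigma_Rs$, and $e_R\in Tse_{R'}$ by \eqref{eq:torus}.

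There remains the case where $\sigma_R(\alpha)=-\alpha$ and $-\alpha\notin R$. Then $\alpha$ lies in the span of $R$, so $2\alpha=\pm\beta\pm\beta'$ for distinct $\beta,\beta'\in R$. Since $\alpha$ is simple, $2\alpha$ is neither a sum of negative roots nor a sum of two distinct positive roots. So we may write $2\alpha=\beta-\beta'$. Put
\[
\gamma=s_{\beta'}(\alpha)=\tfrac12(\beta+\beta'),\qquad R_0=R\setminus\{\beta,\beta'\},\qquad R'=R_0\cup\{\gamma\}.
\]
Then $R'$ is an orthogonal set of negative roots. It is tight, because replacing $\gamma$ by $\frac12(\beta+\beta')$ in a linear combination of $R'$ preserves the sum of the absolute values of the coefficients.

As $R$ is tight, none of $\beta+\alpha$, $\beta'-\alpha$ and $\eta\pm\alpha$ (for $\eta\in R_0$) is a root. Hence $G_\alpha$ fixes $e_{R_0}$, and $\beta',\gamma,\beta$ is a complete $\alpha$-string. In particular $\gamma$ is orthogonal to $\alpha$. The orthogonal pairs $\{\alpha,\gamma\}$ and $\{\beta,\beta'\}$ span the same plane, so $ss_\gamma=s_\beta s_{\beta'}$ and $\sigma_{R'}=s\sigma_R$.

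The root $\beta=\gamma+\alpha$ is longer than $\alpha$, so the characteristic is not $2$. Therefore $\gog_{\beta'}\oplus\gog_\gamma\oplus\gog_\beta$, which is an $\SL_2$-module with weights $-2,0,2$, is the simple module of quadratic forms in two variables $t_1,t_2$. The vector $e_\beta+e_{\beta'}$ is a form $at_1^2+bt_2^2$ with $ab\neq0$. This is a product of two independent linear forms, hence it is conjugate to a nonzero multiple of $t_1t_2$, that is, of $e_\gamma$. By \eqref{eq:torus} we conclude that $e_R\in G_\alpha Te_{R'}$.
\end{proof}

\begin{proposition}\label{prop:key}
If $R$ is tight and $x\in\wW$ satisfies $\sigma_R\leq x*x^{-1}$, then $e_R\in Y_x$.
\end{proposition}

\begin{proof}
We use induction on $\ell(x)$. If $x=1$, then $R=\varnothing$ and $e_R=0$. Otherwise write $x=s*y$, with $s=s_\alpha$ simple and $\ell(y)<\ell(x)$. Then $\sigma_R\leq s*(y*y^{-1})*s$, so by \eqref{eq:demazure} some element of $\langle s\rangle\sigma_R\langle s\rangle$ is at most $y*y^{-1}$. The same is then true of the least element $\sigma_{R'}$, where $R'$ is as in Lemma \ref{lem:descent}. By induction $e_{R'}\in Y_y$, and Lemma \ref{lem:Y} gives $e_R\in P_\alpha Y_y+\gop_\alpha\subset Y_x$.
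\end{proof}

\section{Parametrization of the orbits, and dimension formulas}\label{sec:orbits}

The arguments of this section are those of \cite[Section 5]{GMMP}, except that we keep track of Demazure products.

\begin{definition}
Let $v,w\in\Wab$. A pair $(v,S)$ is \emph{$w$-admissible} if $\goa_v\subset\goa_w$ and $S$ is an orthogonal subset of $\Psi(w)\setminus\Psi(v)$. We omit $w$ when we only require that it exists. For an admissible pair we put
\[
\calO(v,S)=Be_S+\goa_v,\qquad \sigma(v,S)=\sigma_{v(\wS)},\qquad L(v,S)=\frac{\ell(\sigma(v,S))+\card(S)}2 .
\]
\end{definition}

The roots in $v(\wS)$ are negative by \eqref{eq:peterson}. The set $\calO(v,S)$ is the orbit of $e_S$ under the connected group $B_v=B\ltimes\goa_v$, where $\goa_v$ acts on $\goa_w$ by translations. For $v=1$ we recover $Be_S$ and $\sigma_{\wS}$.

\begin{lemma}\label{lem:easy}
If $(v,R)$ and $(v,S)$ are admissible and $e_R\in\ol{\calO(v,S)}$, then $\sigma(v,R)\leq\sigma(v,S)$.
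\end{lemma}

\begin{proof}
Let $(v,S)$ be $w$-admissible. Then $e_R\in\goa_w$, so $(v,R)$ is $w$-admissible too. The groups $U_\mu$ with $\mu\in\Psi(w)$ commute, so $\exp(\sum c_\mu e_\mu)=\prod u_\mu(c_\mu)$ defines an isomorphism of $\goa_w$ onto a subgroup of $B$.

We check that $\exp$ is $B$-equivariant. Suppose that $i\gamma+j\mu$ is a root, with $\gamma\in\Phi^+$, $\mu\in\Psi(w)$ and $i,j\geq1$. Then $i\gamma+j(\mu-\delta)$ is a negative root which $w$ makes positive, so $j=1$ and $i\gamma+\mu\in\Psi(w)$. By Chevalley's commutator formula, $B$ therefore normalizes $\exp(\goa_w)$ and acts on it linearly in the coordinates $c_\mu$. A linear map equals its differential, so this action is the adjoint one.

Consider now the morphism
\[
\pi\colon\goa_w\to\wG/\wB,\qquad\pi(\xi)=v\exp(z^{-1}\xi)v^{-1}\wB .
\]
By \eqref{eq:peterson}, both $vBv^{-1}$ and $v\exp(z^{-1}\goa_v)v^{-1}$ lie in $\wB$. Hence $\pi$ maps $\calO(v,S)$ into the cell which contains $\pi(e_S)$. The element $v\exp(z^{-1}e_S)v^{-1}$ is a product of nontrivial elements of the groups $U_\gamma$, with $\gamma\in v(\wS)$. Each factor lies in $U_{-\gamma}n_\gamma U_{-\gamma}$ for some $n_\gamma\in G_\gamma$ representing $s_\gamma$. These groups $G_\gamma$ commute by Lemma \ref{lem:roots} i), and $U_{-\gamma}\subset\wB$. Thus $\pi(e_S)$ lies in the cell of $\sigma(v,S)$. Likewise $\pi(e_R)$ lies in the cell of $\sigma(v,R)$, and the claim follows from the continuity of $\pi$.
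\end{proof}

Suppose that $v,v'\in\Wab$ satisfy $\Psi(v')=\Psi(v)\sqcup\{\mu\}$. By \eqref{eq:weak} we have $v'=sv$, where $s=s_\alpha$ for a simple root $\alpha$. Moreover $\alpha=v'(\mu-\delta)$, because $s$ makes this positive root negative. Given an admissible pair $(v',S)$, put $S^+=S\cup\{\mu\}$ if $\mu$ is orthogonal to $S$, and $S^+=S$ otherwise. Then $(v,S)$ and $(v,S^+)$ are admissible.

\begin{proposition}\label{prop:step}
With this notation, the following hold.
\begin{enumerate}[\indent i)]
\item $\calO(v',S)=\calO(v,S)\cup\calO(v,S^+)$, and $\calO(v,S^+)$ is dense in $\calO(v',S)$.
\item $\sigma(v,S^+)=s*\sigma(v',S)*s$ and $L(v,S^+)=L(v',S)+1$.
\item If $S^+\neq S$, then $\sigma(v,S)=\sigma(v',S)\neq\sigma(v,S^+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) We have $\calO(v',S)=B(e_S+\gog_\mu)+\goa_v$. If $\mu$ is orthogonal to $S$, then $e_S+\mk^*e_\mu\subset Te_{S^+}$ by \eqref{eq:torus}, and the claim follows. Otherwise $(\mu,\beta)>0$ for some $\beta\in S$, by Lemma \ref{lem:roots} i), so $\gamma=\mu-\beta$ is a root. It is positive, because $\mu\in\Psi(v')$ and $\beta\notin\Psi(v')$. By Lemma \ref{lem:roots} ii), $U_\gamma$ fixes $e_{S\setminus\{\beta\}}$. Every root $\mu+j\gamma$ with $j\geq1$ lies in $\Psi(v')\setminus\{\mu\}=\Psi(v)$. So \eqref{eq:chevalley} gives $U_\gamma e_S+\goa_v=e_S+\gog_\mu+\goa_v$, and $\calO(v',S)=\calO(v,S)$.

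ii), iii) Put $\sigma=\sigma(v',S)$, so that $\sigma(v,S)=s\sigma s$. In the formula
\[
\sigma(\alpha)=\alpha-\sum_{\beta\in S}\langle\mu,\beta^\vee\rangle\,v'(\beta-\delta)
\]
the numbers $\langle\mu,\beta^\vee\rangle$ are nonnegative and the roots $v'(\beta-\delta)$ are negative. Hence $\sigma(\alpha)>0$, and $\sigma(\alpha)=\alpha$ exactly when $S^+\neq S$. In that case $\sigma(v,S)=\sigma$ and $\sigma(v,S^+)=s\sigma$. In both cases $\sigma(v,S^+)=s\circ\sigma$, and Lemma \ref{lem:coset} applies.
\end{proof}

\begin{theorem}\label{thm:orbits}
Let $v,w\in\Wab$ with $\goa_v\subset\goa_w$. Then $\goa_w$ is the disjoint union of the orbits $\calO(v,S)$, where $S$ runs over the orthogonal subsets of $\Psi(w)\setminus\Psi(v)$. For each such $S$:
\begin{enumerate}[\indent i)]
\item $\dim\calO(v,S)=\ell(v)+L(v,S)$;
\item $\sigma(v,S)=x*x^{-1}$ for some $x\leq vw^{-1}$ with $\ell(x)\leq L(v,S)$.
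\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\dim\goa_w/\goa_v$. If $v=w$, then $S=\varnothing$ and we take $x=1$. Otherwise a $B$-stable line in $\goa_w/\goa_v$ gives $v'=sv$ as above, with $\goa_{v'}\subset\goa_w$. By \eqref{eq:weak} we have $s*(v'w^{-1})=vw^{-1}$. The orthogonal subsets of $\Psi(w)\setminus\Psi(v)$ are the sets $S$ and $S^+$, for $(v',S)$ a $w$-admissible pair. Fix such a pair, and let $x$ be the element attached to it by induction.

By Proposition \ref{prop:step},
\[
\dim\calO(v,S^+)=\dim\calO(v',S)=\ell(v)+1+L(v',S)=\ell(v)+L(v,S^+),
\]
and $s*x$ satisfies ii) for $(v,S^+)$.

Suppose that $S^+\neq S$. Then $\sigma(v,S)=\sigma(v',S)$ and $L(v,S)=L(v',S)$, so $x$ satisfies ii) for $(v,S)$. By Proposition \ref{prop:step} iii) and Lemma \ref{lem:easy}, the orbit $\calO(v,S)$ is different from the dense orbit $\calO(v,S^+)$ of $\calO(v',S)$, so it has positive codimension in $\calO(v',S)$. The codimension is $1$ because $\calO(v',S)=\calO(v,S)+\gog_\mu$. This proves i) for $(v,S)$.

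Thus each $\calO(v',S)$ is either $\calO(v,S)$ or $\calO(v,S)\sqcup\calO(v,S^+)$, according as $S^+=S$ or not. The decomposition of $\goa_w$ follows from the one for $v'$.
\end{proof}

\section{The Bruhat order on the orbits}\label{sec:bruhat}

We first compare dimensions in the case $v=1$.

\begin{proposition}\label{prop:closure}
Let $w\in\Wab$, and let $S\subset\Psi(w)$ and $R\subset\Phi$ be orthogonal. If $\wR$ is tight and $\sigma_{\wR}\leq\sigma_{\wS}$, then $e_R\in\ol{Be_S}$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:orbits} gives $x\leq w^{-1}$ with $\sigma_{\wS}=x*x^{-1}$ and $\ell(x)\leq\dim Be_S$. By Propositions \ref{prop:key} and \ref{prop:residue},
\[
e_R=\res(e_{\wR})\in\res(Y_x)\subset V_x .
\]
By Lemma \ref{lem:tight} this also applies with $S$ in place of $R$, so $\ol{Be_S}\subset V_x$. But $V_x$ is irreducible, and $\dim V_x\leq\ell(x)\leq\dim Be_S$. Hence $V_x=\ol{Be_S}$.
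\end{proof}

Together with Lemmas \ref{lem:tight} and \ref{lem:easy} and Theorem \ref{thm:orbits}, this proves the theorem of the Introduction. The relative version follows formally. The statement below is \cite[Theorem 6.4]{GMMP}. It contains \cite[Theorem 6.3]{GMMP}, where both pairs are assumed $w$-admissible for the same $w$.

\begin{theorem}\label{thm:main}
For all admissible pairs $(v,R)$ and $(v,S)$,
\[
\calO(v,R)\subset\ol{\calO(v,S)}\iff\sigma(v,R)\leq\sigma(v,S).
\]
\end{theorem}

\begin{proof}
The implication from left to right is Lemma \ref{lem:easy}. We prove the converse by induction on the length of the minuscule element. For the identity it is Proposition \ref{prop:closure}, since $\wR$ is tight by Lemma \ref{lem:tight}.

Let $v'\neq1$, and let $(v',R)$ and $(v',S)$ be admissible pairs with $\sigma(v',R)\leq\sigma(v',S)$. Choose a $B$-stable hyperplane $\goa_v\subset\goa_{v'}$. As $*$ is order preserving, Proposition \ref{prop:step} ii) gives $\sigma(v,R^+)\leq\sigma(v,S^+)$. By induction and Proposition \ref{prop:step} i),
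\[
\ol{\calO(v',R)}=\ol{\calO(v,R^+)}\subset\ol{\calO(v,S^+)}=\ol{\calO(v',S)}.\qedhere
\]
\end{proof}

\subsection{A further consequence}
In Proposition \ref{prop:closure} the set $R$ is not assumed to come from an abelian subalgebra. This gives a uniform proof of \cite[Theorem 6.5]{GMMP}.

\begin{corollary}
Let $w\in\Wab$, and let $S\subset\Psi(w)$ and $R\subset\Phi$ be orthogonal. If $\sigma_{\wR}\leq\sigma_{\wS}$, then $R\subset\Psi(w)$.
\end{corollary}

\begin{proof}
If $Q\subset\wPhi$ is orthogonal and $\gamma\in Q$, then $\sigma_Q(\gamma)=-\gamma$, so $\sigma_{Q\setminus\{\gamma\}}=\sigma_Qs_\gamma<\sigma_Q$. Removing roots one at a time, we get $s_{\beta-\delta}\leq\sigma_{\wR}\leq\sigma_{\wS}$ for every $\beta\in R$. The set $\{\beta-\delta\}$ is tight, so Proposition \ref{prop:closure} gives $e_\beta\in\ol{Be_S}\subset\goa_w$.
\end{proof}

\begin{thebibliography}{GMMP}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

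\bibitem[CP]{CP} P.~Cellini and P.~Papi, \emph{ad-nilpotent ideals of a Borel subalgebra}, J. Algebra \textbf{225} (2000), 130--141.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem[GM]{GM} J.~Gandini and A.~Maffei, \emph{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, arXiv:1708.05523.

\bibitem[GMMP]{GMMP} J.~Gandini, A.~Maffei, P.~M\"oseneder Frajria and P.~Papi, \emph{The Bruhat order on abelian ideals of Borel subalgebras}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6999--7018; arXiv:1806.08622.

\bibitem[GMP]{GMP} J.~Gandini, P.~M\"oseneder Frajria and P.~Papi, \emph{Nilpotent orbits of height 2 and involutions in the affine Weyl group}, arXiv:1908.01337.

\bibitem[HMP]{HMP} Z.~Hamaker, E.~Marberg and B.~Pawlowski, \emph{Involution words: counting problems and connections to Schubert calculus for symmetric orbit closures}, arXiv:1508.01823.

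\bibitem[Ig]{Ig} M.~V.~Ignatyev, \emph{Combinatorics of $B$-orbits and Bruhat--Chevalley order on involutions}, arXiv:1101.2189.

\bibitem[IM]{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $\mathfrak p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[KM]{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem[Ko]{Ko} B.~Kostant, \emph{The set of abelian ideals of a Borel subalgebra, Cartan decompositions, and discrete series representations}, Internat. Math. Res. Notices (1998), no.~5, 225--252.

\bibitem[Pa]{Pa} D.~I.~Panyushev, \emph{On the orbits of a Borel subgroup in abelian ideals}, Transform. Groups \textbf{22} (2017), 503--524; arXiv:1407.6857.

\bibitem[PR]{PR} D.~I.~Panyushev and G.~R\"ohrle, \emph{Spherical orbits and abelian ideals}, Adv. Math. \textbf{159} (2001), 229--246.

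\bibitem[RS]{RS} R.~W.~Richardson and T.~A.~Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990), 389--436.

\bibitem[St1]{St1} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, New Haven, 1968.

\bibitem[St2]{St2} R.~Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. \textbf{36} (1976), 209--224.

\end{thebibliography}

\end{document}
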